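# Ray's theorem in the classical Banach spaces, and generic nonexpansive mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray proved in 1980 that every unbounded closed convex subset of a Hilbert space admits a nonexpansive self-map without fixed points. We determine the classical Banach spaces in which this holds. Among the infinite-dimensional spaces $L_p(\mu)$ and $C_0(\Omega)$, they are exactly the Hilbert spaces, $\ell_p$ for $1<p<\infty$, and $c_0$. In particular, one explicit unbounded convex set has the fixed point property in every $L_p[0,1]$ with $1<p<\infty$, $p\ne2$. We also answer all six questions of Ravasini and Thimm on generic nonexpansive mappings.

## 1. Introduction

All spaces are real, and $C$ denotes a nonempty closed convex subset of a Banach space. Let $\mathcal N(C)$ be the set of nonexpansive maps $C\to C$. The set $C$ has the *fixed point property* (FPP) if every $f\in\mathcal N(C)$ has a fixed point. We study when all, or most, of these maps have fixed points.

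### All maps

Bounded closed convex subsets of uniformly convex spaces have the FPP, by the Browder–Göhde–Kirk theorem. Say that *Ray's theorem holds in $X$* if no unbounded closed convex subset of $X$ has the FPP. It holds in Hilbert spaces (Ray [10]; see also Sine [11]) and in $c_0$ (Domínguez Benavides [2]).

Whether it holds in every Banach space was a long-standing problem [7, Question XV]. Japón and Laguna-Ricart [6] recently gave a counterexample, using a specially constructed norm on $\mathbb R\oplus\ell_2$ that is not strictly convex. Their example transfers to universal spaces such as $C[0,1]$ and $\ell_\infty$. To our knowledge, the problem remained open for uniformly convex spaces, for $\ell_p$ and $L_p$ with $1\le p<\infty$, $p\neq2$, and for the space $c$ of convergent sequences.

**Theorem A.** *Let $X$ be infinite-dimensional and of the form $L_p(\mu)$, with $1\le p\le\infty$ and $\mu$ σ-finite, or $C_0(\Omega)$, with $\Omega$ locally compact, σ-compact and Hausdorff. Then Ray's theorem holds in $X$ if and only if $X$ is isometric to a Hilbert space, to $\ell_p$ with $1<p<\infty$, or to $c_0$.*

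Thus the converse of the Browder–Göhde–Kirk theorem is true in $\ell_p$ and false in $L_p[0,1]$, for $1<p<\infty$, $p\ne2$.

### Most maps

For separable $C$, give $\mathcal N(C)$ the topology of pointwise convergence, which is completely metrizable [1]. A property is *generic* if it holds on a residual set.

In Hilbert space, Ravasini and Thimm [9] proved a 0–1 law. The generic map has a fixed point if $C$ is "somewhat bounded", and has none otherwise. In the first case they proved generic uniqueness for strictly convex $C$, and generic convergence of the iterates for locally uniformly rotund $C$. They asked six questions [9, §6]. Questions 1 and 2 ask whether these two geometric hypotheses can be dropped. The others concern infinite-dimensional separable Banach spaces:

3. Does the generic map have no fixed point in the interior of $C$?
4. Is the set of maps with a fixed point either meager or residual?
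5. Is the set of maps with an invariant bounded closed convex set either meager or residual?
6. When fixed points exist generically, what can be said about uniqueness and convergence?

**Theorem B.** *Let $C$ be a separable closed convex subset of any Banach space. The generic $f\in\mathcal N(C)$ either has no fixed point, or has a unique fixed point to which every orbit converges in norm.*

This answers Question 6. Together with the existence theorem of [9], it answers Questions 1 and 2 affirmatively.

**Theorem C.** *For every separable Banach space $X$, one of the following holds.*

*(i) The generic $f\in\mathcal N(X)$ has unbounded orbits.*

*(ii) The generic $f\in\mathcal N(X)$ has a unique fixed point, which attracts every orbit.*

*Case (i) holds for $c_0$, $\ell_p$ and $L_p[0,1]$, $1\le p<\infty$. Case (ii) holds for $\mathbb R\oplus_p\ell_2$, $1<p<\infty$, $p\ne2$.*

So the 0–1 law holds on every whole space. The last example, with $C=X$, answers Question 3 negatively. Questions 4 and 5 also have negative answers.

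**Theorem D.** *(a) There is a bounded separable $C$ for which the set of maps with a fixed point is neither meager nor residual.*

*(b) There is a separable $C$ for which the set of maps with a nonempty invariant bounded closed convex set is neither meager nor residual.*

Both examples lie in nonreflexive spaces. We do not decide whether the 0–1 law holds for all $C$ in uniformly convex spaces.

## 2. Preliminaries

Let $f\in\mathcal N(C)$. An *approximate fixed point sequence* (a.f.p.s.) is a sequence in $C$ with $\|x_n-f(x_n)\|\to0$. Call a sequence $(x_n)$ in $C$ *guiding* if
$$\|x_n-f(x)\|\le\|x_n-x\|+o(1)\tag{1}$$
uniformly for $x$ in bounded subsets of $C$. Every a.f.p.s. is guiding.

After a translation, suppose $0\in C$. The contraction principle gives points $x_n=(1-\frac1n)f(x_n)$, and these satisfy
$$\|x_n-f(x)\|\le\|x_n-x\|+\|f(x)\|/n.$$
Any bounded subsequence of them is an a.f.p.s. Hence:

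**(P1)** *Either $f$ has a bounded a.f.p.s., or it has a guiding sequence with $\|x_n\|\to\infty$.*

For a bounded a.f.p.s., the function $\tau(x)=\limsup\|x_n-x\|$ satisfies $\tau\circ f\le\tau$. Its sublevel sets are therefore bounded, closed, convex and invariant. The same holds when $(x_n)$ is a bounded orbit. Thus the maps in Question 5 are exactly those with bounded orbits.

**(P2)** *A map on a convex set is nonexpansive if it is nonexpansive on each of two closed sets that cover the domain.*

Indeed, a segment joining the two sets meets their intersection.

**(P3)** *For $u\ge0$ let $T^q_u(x)=q+(1-u/\|x-q\|)_+(x-q)$, with $T_u^q(q)=q$. Then*
$$\|T^q_u(x)-T^q_{u'}(y)\|\le\|x-y\|+|u-u'|.$$

The dependence on $u$ is clear, so take $u=u'>0$, $q=0$ and $\|x\|\ge\|y\|$. If $\|y\|\le u$, the left side is $(\|x\|-u)_+\le\|x-y\|$. Otherwise
$$T^0_u(x)-T^0_u(y)=\Big(1-\frac u{\|x\|}\Big)(x-y)+\frac u{\|x\|}\,(\|x\|-\|y\|)\frac y{\|y\|},$$
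which has norm at most $\|x-y\|$.

In each of our three unbounded sets with the FPP, a guiding sequence tending to infinity forces a distinguished point to be fixed. A distinguished point is also used in [6], through the localization theorem of Kirk and Ray [8].

## 3. An unbounded set with the FPP in $L_p$

Let $\gamma_1,\gamma_2,\dots$ be independent standard Gaussian variables on a probability space. For $a\in\ell_2$ and a unit vector $e\in\ell_2$, put
$$G(a)=\sum_k a_k\gamma_k,\qquad H(e)=G(e)^3-3G(e).$$
For a finite-dimensional $M\subset\ell_2$, let $\mathbb E_M$ be conditional expectation with respect to the variables $G(a)$, $a\in M$. Suppose the orthogonal projection of a unit vector $b$ onto $M$ is $\lambda e$, where $e\in M$ is a unit vector. Then $G(b)-\lambda G(e)$ has variance $1-\lambda^2$ and is independent of these variables. Expanding the cube gives
$$\mathbb E_MG(b)=\lambda G(e),\qquad \mathbb E_MH(b)=\lambda^3H(e).\tag{2}$$
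In particular, $\langle H(b),G(e)\rangle=0$ and $\langle H(b),H(e)\rangle=6\langle b,e\rangle^3$ in $L_2$.

Let $W$ be the closed span in $L_2$ of all the $H(e)$, and let $E=G(\ell_2)\oplus W$. On the closure of the Gaussian polynomials of degree at most three, all $L_p$ norms with $p<\infty$ are equivalent [5, Theorem 5.10]. So $E$ is a closed subspace of each such $L_p$. Write $x\in E$ as $x=G(a)+h(x)$ with $h(x)\in W$, and put $\nu(x)=\sup_k|a_k|$. Define
$$K=\{x\in E:\ \nu(x)+\|h(x)\|_2\le1\}.$$
This set is closed, convex and symmetric. It is unbounded because it contains $\gamma_1+\dots+\gamma_n$ for every $n$.

**Theorem 1.** *For every $1<p<\infty$ with $p\neq2$, the set $K$ has the FPP in the $L_p$ norm.*

The idea is as follows. A map without fixed points acts asymptotically as a translation on a Gaussian quadrant. For $p\ne2$, it must then also preserve a direction in $W$. But $K$ has room for a full unit step in that direction only at the origin.

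**Proof.** Put $m=\mathbb E|\gamma_1|^p$ and normalize the norm by $\|x\|^p=\mathbb E|x|^p/m$, so that $G$ is an isometry. For a unit vector $e$, the norming functional of $G(e)$ is
$$j_e(x)=m^{-1}\,\mathbb E\big[\,|G(e)|^{p-1}\operatorname{sgn}(G(e))\,x\,\big].$$
By (2) and $\mathbb E|\gamma_1|^{p+2}=(p+1)m$, we have $j_e(G(b))=\langle b,e\rangle$ and $j_e(H(b))=(p-2)\langle b,e\rangle^3$. Hence on $E$
$$j_e(x)=\langle x,\,G(e)+\beta H(e)\rangle,\qquad\beta=\frac{p-2}6\ne0.\tag{3}$$
Uniform smoothness of $L_p$ gives
$$\|RG(e)+x\|=R+j_e(x)+o(1)\qquad(R\to\infty),\tag{4}$$
uniformly in $e$ and for $x$ in bounded sets.

Let $f\in\mathcal N(K)$. If $f$ has a bounded a.f.p.s., the Browder–Göhde–Kirk theorem gives a fixed point in a sublevel set of $\tau$. By (P1), we may therefore assume that there is a guiding sequence $x_n=R_nG(e_n)+h(x_n)$, with unit vectors $e_n$ and $R_n\to\infty$. We show that $y=f(0)$ equals $0$.

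*Step 1: two directions.* Since $h(x_n)$ is bounded, (1) and (4) give
$$j_{e_n}(f(x))\ge j_{e_n}(x)-o(1),\tag{5}$$
uniformly on bounded subsets of $K$. Also $\|e_n\|_\infty\le1/R_n$, so $(e_n)$ is weakly null. Choose $l(n)>n$ with $\langle e_n,e_{l(n)}\rangle\to0$. Gram–Schmidt gives unit vectors $e_n'\perp e_n$ with $\|e'_n-e_{l(n)}\|_2\to0$. Then $\|e_n'\|_\infty\to0$. By (3), the map $e\mapsto j_e\in E^*$ is uniformly continuous, so (5) also holds with $e_n'$ in place of $e_n$.

*Step 2: an ultrapower.* Let $\tilde E$ be an ultrapower of $E$ along a free ultrafilter on $\mathbb N$. It is uniformly convex and contains $E$ as the constant sequences. The inner product, the projection $h$ and the seminorm $\nu$ pass to $\tilde E$. The classes of bounded sequences in $K$ form the set
$$\tilde K=\{x\in\tilde E:\ \nu(x)+\|h(x)\|_2\le1\},$$
and $f$ induces a nonexpansive map $\tilde f:\tilde K\to\tilde K$.

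For $\xi\in\mathbb R^2$, let $g(\xi)$ be the class of $G(\xi_1e_n+\xi_2e_n')$. Then $P=g(\mathbb R^2)$ is a Euclidean plane on which $\nu$ and $h$ vanish. For unit $\xi$, let $H_\xi$ be the class of $H(\xi_1e_n+\xi_2e_n')$, and put $j_\xi=\langle\,\cdot\,,g(\xi)+\beta H_\xi\rangle$. This functional has norm one and norms $g(\xi)$. Formula (4) persists in $\tilde E$.

The operators $\mathbb E_{M_n}$, where $M_n=\operatorname{span}(e_n,e_n')$, induce a projection $\Pi$ on $\tilde E$. It is contractive for $\|\cdot\|$ and orthogonal for the inner product. It fixes each $H_\xi$ and maps $\ker h$ onto $P$. It vanishes on $E$, by (2) and because $(e_n)$ and $(e_n')$ are weakly null. In particular, $y$ is orthogonal to $P$ and to every $H_\xi$.

*Step 3: a fixed quadrant.* Put $F=\tilde f-y$, so that $F(0)=0$. Let $\xi$ be $(1,0)$ or $(0,1)$, and let $t\ge0$. Then $\|F(tg(\xi))\|\le t$, while (5) and $j_\xi(y)=0$ give $j_\xi(F(tg(\xi)))\ge t$. By strict convexity, $F(tg(\xi))=tg(\xi)$. In a strictly convex space, a nonexpansive map on a convex domain has a convex fixed point set. So $F$ fixes every point of $g([0,\infty)^2)$.

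*Step 4: a cubic direction.* The vector
$$H_{(1,1)/\sqrt2}-\tfrac1{\sqrt2}\big(H_{(1,0)}+H_{(0,1)}\big)$$
is nonzero, since its inner product with $H_{(1,0)}$ is $6(2^{-3/2}-2^{-1/2})$. Let $k$ be its normalization in $\|\cdot\|_2$. Since $g$ is linear and $\beta\neq0$, the functional $\langle\,\cdot\,,k\rangle$ is a linear combination of three functionals $j_\xi$.

Let $w$ minimize $\|\cdot\|$ on $k+P$. For $L>0$ put
$$z_L=g(L,L)+w\in\tilde K,\qquad d_L=F(z_L)-g(L,L).$$
Since $F$ fixes $g(L,L)$, we have $\|d_L\|\le\|w\|$. For every unit $\xi$, it also fixes $g(L,L)-Lg(\xi)$. Hence, as $L\to\infty$,
$$L+j_\xi(d_L)\le\|Lg(\xi)+d_L\|\le\|Lg(\xi)+w\|=L+j_\xi(w)+o(1).$$
Using both $\xi$ and $-\xi$, we get $j_\xi(d_L)\to j_\xi(w)$. Therefore
$$\langle h(\tilde f(z_L)),k\rangle=\langle d_L,k\rangle\to\langle w,k\rangle=1.$$
Since $\tilde f(z_L)\in\tilde K$, this forces
$$h(\tilde f(z_L))\to k,\qquad\nu(\tilde f(z_L))\to0.\tag{6}$$

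*Step 5: conclusion.* By (6) and $\Pi y=0$, the distance from $\Pi d_L$ to $k+P$ tends to zero. Since $\Pi w=w$, the choice of $w$ gives
$$\liminf\|d_L+w\|\ge\liminf\|\Pi d_L+w\|\ge2\|w\|.$$
Uniform convexity now gives $d_L\to w$. Equivalently, $\tilde f(z_L)-z_L\to y$. We have $h(z_L)=k$ and $\nu(z_L)=0$, so (6) gives $h(y)=0$ and $\nu(y)=0$. As $y\in E$, it follows that $y=0$. ∎

## 4. Ray's theorem holds in $\ell_p$

**Theorem 2.** *For $1<p<\infty$, no unbounded closed convex set $C\subset\ell_p$ has the FPP.*

**Proof.** Assume $0\in C$. Choose $x_n\in C$ with $\|x_n\|\ge2^n$ and put $u_n=x_n/\|x_n\|$. If $(u_n)$ has a nonzero weak cluster point $u$, then $C$ contains the ray $[0,\infty)u$. In that case $x\mapsto(\|x\|+1)u/\|u\|$ is a nonexpansive self-map without fixed points.

Otherwise $(u_n)$ is weakly null. Then $\|y+tu_n\|^p\to\|y\|^p+|t|^p$, uniformly for $(y,t)$ in compact sets. By a gliding hump argument, we may pass to a subsequence and find disjointly supported norm-one functionals $\varphi_n$ such that
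$$\|y+tu_n\|^p\le(1+2^{-n})^p(\|y\|^p+|t|^p)\qquad(y\in\operatorname{span}\{u_m:m<n\},\ t\in\mathbb R),$$
$$|\varphi_n(u_m)-\delta_{nm}|\le2^{-n-m}\qquad(n,m\ge1).$$
Put $\lambda_n=\prod_{m\ge n}(1+2^{-m})^{-1}$. Then $0<\lambda_1\le\lambda_n<1$ and $1-\lambda_n\le2^{1-n}$. Induction and the disjointness of the supports give, respectively,
$$\Big\|\sum t_nu_n\Big\|^p\le\sum|t_n/\lambda_n|^p,\qquad\sum|\varphi_n(x)|^p\le\|x\|^p.\tag{7}$$

Let $t_n(x)$ be the point of $[0,1]$ nearest to $\lambda_n\varphi_n(x)+4\cdot2^{-n}$, and define
$$f(x)=\sum_nt_n(x)u_n.$$
By (7), the sequence $(t_n(x))$ lies in $\ell_p$, the series converges, and $f$ is nonexpansive. Its values lie in $C$, because $\sum t_n(x)/\|x_n\|\le1$.

Suppose $f(x)=x$, and write $t_n=t_n(x)$. Then $\varphi_n(x)\ge t_n-2^{-n}$, so
$$\lambda_n\varphi_n(x)+4\cdot2^{-n}\ge t_n+2^{-n}.$$
By the definition of $t_n$, this forces $t_n=1$ for every $n$. That contradicts $(t_n)\in\ell_p$. ∎

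## 5. The spaces $\ell_1$ and $c$

**Theorem 3.** *The space $\ell_1$ contains an unbounded closed convex set with the FPP.*

**Proof.** Let $\sigma(a)=\sum a_k$, $u=(2^{-k})_{k\ge1}$ and $Ta=2a-\sigma(a)u$. Then $\|a\|\le\|Ta\|\le3\|a\|$ and $\sigma(Ta)=\sigma(a)$. So
$$C=\{Ta:\ a\in\ell_1,\ 0\le a_k\le1\text{ for all }k\}$$
is closed, convex and unbounded, and $\sigma>0$ on $C\setminus\{0\}$. Let $f\in\mathcal N(C)$ and apply (P1).

Suppose $x_n=Ta_n$ is guiding and $\|x_n\|\to\infty$. Then $\sigma(a_n)\to\infty$, so every coordinate of $x_n$ tends to $-\infty$. By dominated convergence, $\|x_n-y\|-\|x_n\|\to\sigma(y)$ for each $y\in\ell_1$. Now (1) gives $\sigma(f(0))\le0$, so $f(0)=0$.

Suppose instead that $(x_n)$ is a bounded a.f.p.s. We use the nearest point method of Goebel and Kuczumow [4]. Recall that
$$\|v_n+y\|=\|v_n\|+\|y\|+o(1)\tag{8}$$
for every bounded, coordinatewise null sequence $(v_n)$ in $\ell_1$. We may assume $x_n\to z\in\ell_1$ coordinatewise. By (1) and (8), $\|z-f(y)\|\le\|z-y\|$ for all $y\in C$.

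Let $Tb_n\in C$ satisfy $\|Tb_n-z\|\to\operatorname{dist}(z,C)$. Along a subsequence, $b_n\to b$ coordinatewise with $Tb\in C$, and $\|b_n-b\|\to m$. Positivity and (8) give $\sigma(b_n)\to\sigma(b)+m$. Using (8) again,
$$\operatorname{dist}(z,C)=\|Tb-z-mu\|+2m\ge\|Tb-z\|+m.$$
Hence $m=0$. So the points of $C$ nearest to $z$ form a nonempty compact convex set. This set is invariant, and Schauder's theorem gives a fixed point. ∎

The next example was suggested by the bounded, non-weakly-compact subset of $c$ with the FPP found by Gallagher, Lennard and Popescu [3].

**Theorem 4.** *For $y\in c$ write $t(y)=\lim_k y_k$. The unbounded closed convex set*
$$C=\{y\in c:\ 0\le t(y)\le1,\ \ t(y)\le y_k\le t(y)+(1-t(y))k\ \text{ for all }k\ge1\}$$
*has the FPP.*

**Proof.** The only point of $C$ with $t=1$ is the constant sequence $\mathbf 1$. Suppose $f\in\mathcal N(C)$ has no fixed point.

Suppose $(x_n)$ is guiding and $\|x_n\|\to\infty$. Since $0\le(x_n)_k\le k$, the large coordinates of $x_n$ have large indices. Thus $\|x_n-y\|-\|x_n\|\to-t(y)$ for every $y\in C$. By (1), $t(f(\mathbf 1))\ge1$, so $f(\mathbf 1)=\mathbf 1$, a contradiction. Hence $f$ has an a.f.p.s., and every a.f.p.s. is bounded.

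By a diagonal argument, there is a largest $s$ such that some a.f.p.s. $(x_n)$ has $t(x_n)\to s$. Pass to a subsequence so that $x_n\to z\in\ell_\infty$ coordinatewise and each limit
$$m_N=\lim_n\,\sup_{k>N}(x_n)_k$$
exists. Then $m_N$ decreases to some $m\ge s$. Put $\tau(y)=\limsup\|x_n-y\|$ and $z^N=(z_1,\dots,z_N,s,s,\dots)\in C$. We have
$$\tau(y)\ge m-t(y)\quad(y\in C),\qquad\tau(z^N)\le m_N-s,\tag{9}$$
where the second inequality uses $(x_n)_k\ge t(x_n)$.

If $m=s$, then $\tau(z^N)\to0$. So $(x_n)$ is Cauchy, and its limit is a fixed point. If $s=1$, then $z^N=\mathbf 1$, and (9) gives $m-t(f(\mathbf 1))\le\tau(\mathbf 1)\le m-1$. So $\mathbf 1$ is fixed.

Thus $s<\min(1,m)$. Let $y=(1-\delta)z^N+\delta\mathbf 1$ and $s'=t(y)=s+\delta(1-s)$. Then
$$\tau(y)\le\max\{\delta\|\mathbf 1-z\|_\infty,\ s'-s,\ m_N-s'\}.$$
Taking first $\delta>0$ small and then $N$ large gives $\tau(y)<m-s$. The set $\{x\in C:\tau(x)\le\tau(y)\}$ is bounded, closed, convex and invariant, so it contains an a.f.p.s. By (9), we have $t\ge m-\tau(y)>s$ on this set. This contradicts the maximality of $s$. ∎

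**Proof of Theorem A.** The positive cases are [10], Theorem 2 and [2]. It remains to embed one of our examples isometrically in every other space on the list.

Let $1<p<\infty$, $p\ne2$. If $\mu$ is purely atomic, then $L_p(\mu)$ is isometric to $\ell_p$. Otherwise $\mu$ is nonatomic on some set of finite positive measure. After normalization, that set carries an independent Gaussian sequence, and Theorem 1 applies.

An infinite-dimensional $L_1(\mu)$ contains $\ell_1$ isometrically, and an infinite-dimensional $L_\infty(\mu)$ contains $c$ isometrically.

If $\Omega$ is discrete, then $C_0(\Omega)=c_0$. Otherwise $\Omega$ has an infinite relatively compact open subset $V$, which contains pairwise disjoint nonempty open sets $V_1,V_2,\dots$. Choose norm-one functions $\phi_k\ge0$ supported in $V_k$, and $\phi\in C_0(\Omega)$ with $0\le\phi\le1$ and $\phi=1$ on $V$. Then
$$y\mapsto t(y)\phi+\sum_k(y_k-t(y))\phi_k$$
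is a linear isometry of $c$ into $C_0(\Omega)$. ∎

## 6. Generic uniqueness and convergence

From now on $C$ is separable. Strict contractions are dense in $\mathcal N(C)$, since $(1-\delta)f+\delta q\to f$ as $\delta\to0$, for any $q\in C$. By equicontinuity, pointwise convergence in $\mathcal N(C)$ is uniform on compact sets, and $f\mapsto f^k$ is continuous. So the sets
$$A(\theta,r)=\{f:\ \|f^k(\theta)-\theta\|\le r\text{ for all }k\}\qquad(\theta\in C,\ r>0)$$
are closed.

For open $V\subset\mathcal N(C)$, let $S(V)$ be the set of all fixed points of members of $V$. Call $f$ *stable* if it has open neighborhoods $V$ with $\operatorname{diam}S(V)$ arbitrarily small. The stable maps form a $G_\delta$ set. Every stable map has a unique fixed point, because the fixed points of strict contractions converging to it form a Cauchy sequence.

**Lemma 5.** *Let $V\subset\mathcal N(C)$ be open.*

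*(a) If $V\subset A(\theta,r)$, then $S(V)\subset\bar B(\theta,r)$.*

*(b) If $S(V)$ is bounded, then every map in $V$ has bounded orbits.*

*(c) If $S(V')$ is unbounded for every nonempty open $V'\subset V$, then the generic map in $V$ has unbounded orbits.*

**Proof.** (a) Suppose $f\in V$ fixes $q$. For small $\delta$, the map $(1-\delta)f+\delta q$ lies in $V$, and the orbit of $\theta$ under it converges to $q$.

(b) If $S(V)\subset\bar B(\theta,r)$, then the strict contractions in $V$ lie in the closed set $A(\theta,2r)$. Hence so does all of $V$.

(c) Fix $\theta$. By (a), each set $A(\theta,n)\cap V$, $n\in\mathbb N$, is nowhere dense. These sets cover the maps in $V$ with bounded orbits. ∎

The following statement contains Theorem B.

**Theorem 6.** *Outside a meager subset of $\mathcal N(C)$, every map with a fixed point is stable, and all its orbits converge to that point.*

**Proof.** Let $\Theta\subset C$ be countable and dense. For $\theta,x\in\Theta$ and rational $r>0$, let $V=\operatorname{int}A(\theta,r)$ and
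$$W(\theta,r,x)=\{g\in V:\ \|g^k(x)-\theta\|<2r\text{ for some }k\}.$$
This set is open, and by Lemma 5(a) it contains every strict contraction in $V$. Hence $A(\theta,r)\setminus W(\theta,r,x)$ is nowhere dense.

Let $f$ avoid these countably many nowhere dense sets, and suppose $f(q)=q$. Given $r$, choose $\theta\in\Theta$ with $\|\theta-q\|\le r/2$. Then $f\in A(\theta,r)$, so $f\in W(\theta,r,x)\subset V$ for every $x\in\Theta$. We obtain
$$\operatorname{diam}S(V)\le2r,\qquad\inf_k\|f^k(x)-q\|<3r.$$
As $r$ is arbitrary, $f$ is stable. Since $\|f^k(x)-q\|$ is nonincreasing, $f^k(x)\to q$ for all $x\in\Theta$, and hence for all $x\in C$. ∎

## 7. Proof of Theorem C

**The dichotomy.** Suppose (i) fails. By Lemma 5(c), there is a nonempty open $V$ with $S(V)$ bounded. Take $f_0\in V$ and put
$$M=1+\|f_0(0)\|,\qquad\chi_\eta(x)=\big(1-\eta\log^+(\|x\|/M)\big)_+.$$
For $\|x\|\le\|y\|$ we have
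$$|\chi_\eta(x)-\chi_\eta(y)|\,\|f_0(x)\|\le\frac{\eta\|x-y\|\,(M+\|x\|)}{\max(M,\|x\|)}\le2\eta\|x-y\|.$$
So $f=(1-2\eta)\chi_\eta f_0$ is nonexpansive and lies in $V$ for small $\eta>0$. Choose $R$ so large that $f(x)=0$ for $\|x\|\ge R$, and that every nonexpansive map agreeing with $f$ on $\bar B(0,R)$ lies in $V$.

Let $g$ be any strict contraction, with fixed point $q$. Define
$$g_\delta(x)=\begin{cases}q+\delta f((x-q)/\delta),&\|x-q\|\le\delta R,\\ g(T^q_{\delta R}(x)),&\|x-q\|\ge\delta R.\end{cases}$$
By (P2) and (P3), $g_\delta$ is nonexpansive, and $g_\delta\to g$ as $\delta\to0$. Conjugating $V$ by $x\mapsto q+\delta x$ gives an open set $V_\delta\ni g_\delta$ with $S(V_\delta)=q+\delta S(V)$. Hence, for each $\varepsilon>0$, the union of the open sets $V'$ with $\operatorname{diam}S(V')<\varepsilon$ is dense. So the stable maps are residual, and Theorem 6 gives (ii).

**Examples of (i).** In $c_0$, $\ell_p$ or $L_p[0,1]$, choose multiplications $P_N\neq I$ by indicator functions with $P_N\to I$ strongly. For a strict contraction $g$, the maps $P_NgP_N+(I-P_N)$ are nonexpansive, converge to $g$, and have unbounded fixed point sets. Lemma 5(c) applies.

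**Examples of (ii).** On $X=\mathbb R\oplus_p\ell_2$, define the nonexpansive map $f(s,a)=(-a_1,se_1)$. Its only fixed point is $0$. By the dichotomy and Lemma 5(b), it suffices to find a neighborhood $V$ of $f$ with $S(V)$ bounded.

If there is none, there are maps $f_n\to f$ with fixed points $z_n$ such that $\|z_n\|\to\infty$. Put $y_n=z_n/\|z_n\|$. For large $n$,
$$\|f_n(y_n)\|\le1+o(1),\qquad\|z_n-f_n(y_n)\|\le\|z_n\|-1.$$
So the norming functional of $y_n$ is at least $1$ at $f_n(y_n)$. Uniform convexity gives $f_n(y_n)-y_n\to0$. Therefore $\|y_n-f(x)\|\le\|y_n-x\|+o(1)$ for each $x$.

Along a subsequence, $y_n$ converges weakly to some $(s_0,a^0)$, and for some $r\geq0$,
$$\tau(s,a):=\lim\|y_n-(s,a)\|^p=|s-s_0|^p+(\|a-a^0\|_2^2+r^2)^{p/2}.$$
Since $\tau\circ f\le\tau$, the unique minimizer $(s_0,a^0)$ of $\tau$ is fixed by $f$. So it is $0$, and $r=1$. Now $f$ maps $(1,0)\mapsto(0,e_1)\mapsto(-1,0)$. This gives $2\ge2^{p/2}\ge2$, contrary to $p\ne2$. ∎

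## 8. Proof of Theorem D

In both examples there will be nonexpansive retractions $P_N:C\to C_N$ onto increasing subsets with dense union. We use the following consequence.

**(∗)** *Every nonempty open $V\subset\mathcal N(C)$ contains a strict contraction $g$ such that, for some $N$, $g(C)\subset C_N$ and every map in $\mathcal N(C)$ agreeing with $g$ on $C_N$ lies in $V$.*

To see this, compose a strict contraction in $V$ with $P_M$ for large $M$, and then take $N\ge M$ large. A map agreeing with $g$ on $C_N$ differs from $g$ at $x$ by at most $2\operatorname{dist}(x,C_N)$.

### Part (a)

On finitely supported sequences define $|x|_1=|x_1|$ and, for $n\ge2$,
$$|x|_n=\begin{cases}|x|_{n-1}+|x_n|,&n\text{ odd},\\ \max(|x|_{n-1},|x_n|),&n\text{ even}.\end{cases}$$
Let $X$ be the completion under $\|x\|=\lim|x|_n$, with unit vectors $v_n$ and contractive basis projections $P_N$. Put $t(x)=x_1$. Let $\alpha_n(x)$ be the sum of $|x_m|$ over odd $m$ with $3\le m\le n$, and let $\alpha=\lim\alpha_n$. Then
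$$|t(x)|+\alpha(x)\le\|x\|\le|t(x)|+\alpha(x)+\sup_{n\text{ even}}|x_n|.$$
Define
$$C=\{x:\ t(x)\le5,\ \ \alpha(x)\le1,\ \ 2|x_n|+\alpha_n(x)\le t(x)\text{ for all even }n\}.$$
This set is bounded, closed and convex. The sets $C_N=P_NC$ are compact subsets of $C$. The function $\rho=t-\alpha$ is nonnegative and $1$-Lipschitz on $C$.

*Claim: a strict contraction $g$ whose fixed point $q$ lies in some $C_N$ and satisfies $\rho(q)=0$ is stable.*

For $z\in C$, put $d=\|P_Nz-q\|$ and $m=\alpha(z)-\alpha_N(z)$. Then $m\le\rho(P_Nz)\le d$, and $|z_n|\le d/2$ for even $n>N$. Also $\|z-q\|\ge d+m$. Hence
$$\|z-P_Nz\|\le m+d/2\le\tfrac34\|z-q\|.$$
If $g_i\to g$ and $g_i(z_i)=z_i$, then for every $k$,
$$\|z_i-q\|\le\|z_i-P_Nz_i\|+\|g_i^k(P_Nz_i)-q\|.$$
Since $C_N$ is compact, it follows that $\limsup_i\|z_i-q\|\le4\sup_{x\in C_N}\|g^k(x)-q\|$. The right side tends to $0$ as $k\to\infty$, which proves the claim.

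*An open set where the generic map has a fixed point.* By the claim, the constant map $0$ has an open neighborhood $U_1$ with $t<1$ on $S(U_1)$. Let $V\subset U_1$ be nonempty and open. Take $g,N$ as in (∗), and let $q$ be the fixed point of $g$. Choose an odd $n>N$. Since $t(q)<1$, the point $q'=q+\rho(q)v_n$ lies in $C_n$, and $\rho(q')=0$.

For $x\in C$, put $u=\min(|x_n|,\rho(q))$ and $d=\|P_Nx-q\|$, and define
$$g'(x)=\begin{cases}g(T_u^q(P_Nx)),&u\le d,\\ q+(u-d)v_n,&u\ge d.\end{cases}$$
We have $\|P_Nx\|+|x_n|\le\|x\|$ on $X$, so (P2) and (P3) give $g'\in\mathcal N(C)$. This map agrees with $g$ on $C_N$ and fixes $q'$. For small $\delta>0$, the map $(1-\delta)g'+\delta q'$ lies in $V$ and is stable by the claim. So the stable maps are dense, and hence residual, in $U_1$.

*An open set where the generic map has none.* Let
$$U_2=\{g:\ \|g(sv_1)-5v_1\|<1\text{ for all }s\in[0,5]\}.$$
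This set is open and contains a constant map. If $q\in S(U_2)$ and $t=t(q)$, then
$$5-t\le\|q-5v_1\|<\|q-tv_1\|+1\le2+t/2.$$
So $t>2$ and $\rho(q)>1$.

Let $V\subset U_2$ be nonempty and open, and take $g,N,q$ as before. For an even $n>N$, define
$$g'(x)=g(P_Nx)+\min\big\{|x_n|,\tfrac12\rho(g(P_Nx))\big\}\,v_n.$$
This map takes values in $C$. It is nonexpansive because the $n$th coordinate enters the norm through a maximum. It lies in $V$ and fixes both $q$ and $q+\frac12v_n$. So $\operatorname{diam}S(V)\ge\frac12$, and $U_2$ contains no stable map. By Theorem 6, the generic map in $U_2$ has no fixed point. ∎

### Part (b)

Let $\Delta=\{0,1\}^{\mathbb N}$, and let $(\omega_n)$ be a sequence in $\Delta$ all of whose tails are dense. Let $X$ consist of the tuples $x=(s,a,b,(w_n))$ with $s\in\mathbb R$, $a,b,w_n\in C(\Delta)$ and $\|w_n\|\to0$, with the maximum norm. Define
$$C=\{x:\ |s|\le1,\ \ 2\|w_n\|\le a(\omega_n)+b(\omega_n)\text{ for all }n\}.$$
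On $C$ we have $a+b\ge0$. So $\mu(x):=\max(\|a\|,\|b\|)$ equals $\max(\max a,\max b)$, and $\|x\|=\max(|s|,\mu(x))$.

Let $X_N$ be the subspace in which $w_n=0$ for $n>N$ and all functions depend only on the first $N$ coordinates of $\Delta$. It is a finite-dimensional $\ell_\infty$ space. Put $C_N=C\cap X_N$. The union of these sets is dense in $C$: approximate $x\in C$ within $\varepsilon$ in some $X_N$, keeping $s$ unchanged, and add $2\varepsilon$ to $a$ and to $b$.

The following three operations, applied in order, give a nonexpansive retraction of $X_N$ onto $C_N$:

1. Truncate $s$ to $[-1,1]$.
2. Replace $(a,b)$ by $\big(\max(a,\frac{a-b}2),\max(b,\frac{b-a}2)\big)$.
3. Truncate each $w_n$ at $\pm\frac12(a+b)(\omega_n)$.

Real-valued $1$-Lipschitz functions always extend. Extending coordinatewise and then retracting, we see that *every nonexpansive map from a subset of $C$ into $C_N$ extends to a nonexpansive map $C\to C_N$.* In particular, the retractions needed for (∗) exist.

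*An open set with bounded orbits.* Put $e=(1,0,0,0)$ and $v=(0,1,-1,0)$, and let
$$U_1=\{g:\ \|g(e)-v\|<\tfrac12,\ \|g(-e)+v\|<\tfrac12\}.$$
This open set contains the map $x\mapsto sv$. For $q\in S(U_1)$,
$$\mu(q)+1\le\max_\pm\|q\pm v\|<\max_\pm\|q\pm e\|+\tfrac12\le\max(2,\mu(q))+\tfrac12.$$
Thus $\mu(q)<3/2$. By Lemma 5(b), all maps in $U_1$ have bounded orbits.

*An open set with generically unbounded orbits.* Put $q_0=(0,6,6,0)$ and $U_2=\{g:\|g(0)-q_0\|<1\}$. Let $V\subset U_2$ be nonempty and open. Take $g,N$ as in (∗), and let $q=(s,a,b,(w_n))\in C_N$ be the fixed point of $g$. Then
$$\|q-q_0\|<\|q\|+1\le\mu(q)+2.$$
Suppose $a+b\le4$ everywhere. At a point where one of $a,b$ equals $\mu(q)$, the other is at most $4-\mu(q)$. This gives $\|q-q_0\|\ge\mu(q)+2$, a contradiction. Hence $(a+b)(\omega_l)>4$ for some $l>N$.

Choose disjoint clopen sets $D,D'\subset\Delta$ that avoid $\omega_1,\dots,\omega_l$ and each meet every cylinder of length $N$. Put $\theta=1-2\cdot1_D$ and $\theta'=1-2\cdot1_{D'}$. For $L>0$, form $z$ from $q$ as follows:

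- add $L\theta$ to $a$ and to each of $w_1,\dots,w_N$;
- add $L\theta'$ to $b$;
- set $w_l=L+2$.

We have $\theta+\theta'\ge0$ everywhere, and $\theta=\theta'=1$ at $\omega_1,\dots,\omega_l$. So $z\in C_{N'}$ for some $N'\geq l$. Both $\theta$ and $\theta'$ take both signs on every cylinder of length $N$, and $s$-coordinates in $C$ differ by at most $2$. Therefore
$$\|z-x\|=L+\max(\|q-x\|,2)\qquad(x\in C_N).$$
It follows that $\|z-g(x)\|\le\|z-x\|$ for $x\in C_N$. So the map that equals $g$ on $C_N$ and fixes $z$ is nonexpansive, with values in $C_{N'}$. It extends to a member of $V$. Since $L$ is arbitrary, $S(V)$ is unbounded. By Lemma 5(c), the generic map in $U_2$ has unbounded orbits. ∎
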